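# Direct and indirect effects under any definition: impossibility and identification

Claude

*Autonomous unpublished manuscript*

## Abstract

Mediation analysis asks how much of an effect travels along each causal pathway. Natural direct and indirect effects are often not identified, and many substitutes have been proposed, including stochastic effects among compliers. We determine when *any* definition can succeed. We call a decomposition valid if its terms are functions of the observed data distribution, add up to the total effect, and vanish whenever their pathways are inactive. We give necessary and sufficient conditions for one to exist, for every causal graph and every grouping of its paths, allowing unmeasured confounding and noncompliance.

Suppose first that "inactive" means that changing the exposure along the pathway changes nobody's outcome. Then a valid decomposition exists only in the graphs where natural effects are already identified. Without cross-world independence, only the trivial one exists. Suppose instead that "inactive" means that a link in the pathway is broken. Then a valid decomposition exists exactly when the graph has no confounded fork separating two groups of paths, and we construct one. In the absence of unmeasured confounding, it resolves every path, with no remainder and any number of intermediate confounders. Whenever our conditions fail, two models that agree in every experiment assign the entire effect to different pathways.

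## 1 Introduction

An investigator who finds that a housing voucher changes adolescent behavior will want to know whether it does so through parental employment, through the neighborhood, or in some other way. The standard answer splits the total effect into natural direct and indirect effects (Robins and Greenland, 1992; Pearl, 2001). These are not identified when the exposure affects a confounder of the mediator-outcome relationship (Avin et al., 2005). Shpitser (2013) gave the general obstruction, called a recanting district. Identification also requires independence between counterfactuals from different worlds (Robins and Richardson, 2010).

The main response has been to change the definition. Stochastic, or interventional, effects replace the mediator with a random draw (Didelez et al., 2006; VanderWeele et al., 2014; Vansteelandt and Daniel, 2017). Rudolph, Sofrygin and van der Laan (2018) brought this approach to data $O=(W,A,Z,M,Y)$, where $A$ is an instrument for the exposure $Z$. They proposed a complier stochastic direct effect and named the lack of an indirect counterpart as their main limitation. Complier indirect effects have been obtained from further ignorability assumptions or from a second instrument (Yamamoto, 2013; Frölich and Huber, 2017; Rudolph, Williams and Díaz, 2021). Recent work uses proxies to identify interventional effects (Zhang et al., 2026).

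Miles (2023) showed that the change of definition has a cost: an interventional indirect effect can be nonzero when no individual has an indirect effect. He proposed the *sharp null criterion*, which forbids this. Díaz (2024) and Vo et al. (2024) then developed path-specific measures that meet a weaker requirement, namely that they vanish when a link in the path is broken. They treat one intermediate confounder and one mediator, and the resulting decomposition of the average effect has an extra term that belongs to no single path. Plečko and Bareinboim (2024) study related requirements for measures of discrimination.

These results concern particular definitions. They leave open whether a better definition is still to be found. We settle this question for both requirements, by graphical conditions that apply to all possible definitions. To our knowledge, neither the impossibility results nor a remainder-free decomposition of this generality has been given before.

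Several of our tools are borrowed. Feeding an edge with an independent draw appears in Janzing et al. (2013) and Díaz (2024), and edge interventions are studied by Shpitser and Tchetgen Tchetgen (2016). We use the factorization of Tian and Pearl (2002). Two of our counterexamples are parity constructions in the tradition of Shpitser and Pearl (2006).

Section 2 sets out the causal model. Section 3 defines validity, states the main theorem, and constructs the estimand. Section 4 describes an estimator, Section 5 works through two settings, and Section 6 concludes. The proofs are in the appendices.

## 2 Notation and Structural Causal Model

We observe i.i.d. copies of $O=(W,A,Z,X_1,\dots,X_d)\sim P$. Here $W$ contains arbitrary baseline covariates, $A$ is a binary instrument, and $Z$ is a binary exposure. The vector $X=(X_1,\dots,X_d)$ contains the mediators, any intermediate confounders, and the real-valued outcome $Y=X_d$. Each $X_j$ takes finitely many values, and at least two.

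The graph $G$ has vertices $Z,X_1,\dots,X_d$. Its directed edges point forward in this order. Every vertex has a directed path to $Y$; variables without one are discarded. Bidirected edges represent unmeasured confounding. The structural equations are
$$Z=f_Z(W,A,U_Z),\qquad X_j=f_j(W,\mathrm{pa}_j,U_j),$$
where $\mathrm{pa}_j$ denotes the parents of $X_j$ in $G$. The error $U_v$ of a vertex $v$ consists of a private error and one hidden variable for each bidirected edge at $v$. That hidden variable is shared with the other endpoint of the edge. A *unit* is a value of $W$ and of all the errors.

Write $Z(a)$, $X(z)$ and $Y(z)$ for counterfactuals. A unit is a complier if $Z(1)>Z(0)$. Put $\delta(W)=P(\text{complier}\mid W)$. The total effect is
$$\psi=E\{Y(1)-Y(0)\mid\text{complier}\}.$$
Ordinary mediation analysis is the special case in which $Z=A$ and $Z$ has no bidirected edges. All our results also hold within that special case.

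Two variables $X_i$ and $X_j$ are in the same **district** if they are joined by a path of bidirected edges. The path may pass through $Z$, but $Z$ itself is not counted as a member of any district.

Let $\Gamma$ be the set of directed paths from $Z$ to $Y$, and let $\Pi$ be a partition of $\Gamma$ into nonempty classes. The usual partition has two classes: the paths through a mediator $M$, and the rest.

A **fork** is a pair of distinct paths in $\Gamma$ that coincide up to a vertex $B$, then have no common vertex until a vertex $C$, and coincide from $C$ onward. The fork *opens* at $B$ and *closes* at $C$. Its *branch vertices* are the two successors of $B$, one of which may be $C$. A fork is

- **separating** if its two paths lie in different classes of $\Pi$;
- **confounded** if its branch vertices lie in the same district.

## 3 Valid Decompositions and Their Identification

### 3.1 Two meanings of an inactive pathway

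For $b\in\{0,1\}^\Pi$, let $Y[b]$ be the outcome when the exposure is set to $b_\pi$ along every path in class $\pi$. Formally, make one copy of each vertex for each directed path from that vertex to $Y$. The copy of $Z$ indexed by $\gamma\in\pi$ equals $b_\pi$. The copy of $X_j$ indexed by a path $\lambda$ applies $f_j$ to the copies of its parents $i$ indexed by $i\to\lambda$. Then $Y[b]$ is the single copy of $Y$.

The **sharp null** for $\pi$ states that, for almost every complier, $Y[b]$ does not depend on $b_\pi$. For the paths through a mediator, this is Miles's null hypothesis: $Y(z,M(1))=Y(z,M(0))$ for both values of $z$.

An edge $i\to X_j$ is *inert* for a unit if that unit's function $f_j(W,\cdot,U_j)$ does not depend on the argument $i$. The **link null** for $\pi$ states that, for almost every complier, each path in $\pi$ contains an inert edge. The inert edge may differ between units. The link null implies the sharp null.

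A **decomposition** is a family $(\Psi_\pi)_{\pi\in\Pi}$ of real functions of $P$ such that $\sum_\pi\Psi_\pi(P)=\psi$ throughout the model. We impose no smoothness and no counterfactual interpretation. The decomposition is

- **sharp-valid** if $\Psi_\pi=0$ whenever the sharp null for $\pi$ holds;
- **link-valid** if $\Psi_\pi=0$ whenever the link null for $\pi$ holds.

### 3.2 When a valid decomposition exists

**Theorem 1.** *Fix $G$ and $\Pi$, and make Assumptions 1–4 below.*

*(a) A link-valid decomposition exists if and only if no separating fork is confounded.*

*(b) Suppose $X_1,\dots,X_{d-1}$ each take at least four values. A sharp-valid decomposition exists if and only if every separating fork opens at $Z$ and is not confounded.*

*(c) If Assumption 4 is weakened to 4′, a sharp-valid decomposition exists if and only if $\Pi$ has a single class.*

The assumptions are:

1. *Randomization and exclusion.* Given $W$, the instrument is independent of the errors, and it does not enter $f_1,\dots,f_d$.
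2. *Monotonicity.* $Z(1)\ge Z(0)$.
3. *Positivity.* Almost surely, $0<P(A=1\mid W)<1$, $\delta(W)>0$, and $P(X(z)=x\mid W,\text{complier})>0$ for all $z$ and $x$.
4. *Independent errors.* Given $W$, the private errors and hidden variables are mutually independent.

The single-world alternative (Robins, 1986; Robins and Richardson, 2010) is:

4′. For each fixed $(z,x)$, evaluate every $f_j$ at the parent values specified by $(z,x)$. Given $W$, among compliers, the resulting variables are independent across districts.

The condition in (b) says that paths whose second vertices lie in one district belong to one class (see Lemma 1). This is Shpitser's condition for identifying natural path-specific effects. Thus no redefinition that respects the sharp null extends the range of graphs in which mediation analysis is possible.

For example, take a complete graph with $K$ intermediate variables and no unmeasured confounding. It has $2^K$ paths. The finest valid partitions in parts (a), (b) and (c) have $2^K$, $K+1$ and one class, respectively.

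The negative half of Theorem 1 follows from a stronger statement. An *experiment* sets any subset of $Z,X_1,\dots,X_d$ to fixed values.

**Theorem 2.** *Suppose the condition in a part of Theorem 1 fails. Then there are distinct classes $\pi,\pi'$ and two models, satisfying the assumptions of that part, with these properties.*

1. *They have the same observed distribution, the same distribution in every experiment, and the same $\psi>0$.*
2. *In the first, the relevant null holds for every class except $\pi$. In the second, it holds for every class except $\pi'$.*

*In parts (a) and (b), if $Y\in\{0,1\}$, then $\psi$ can be taken arbitrarily close to one.*

Consequently, neither experimental data nor dropping the requirement that the terms add up removes the problem. Any measure for $\pi$ that respects its null must equal zero in the first model, where the whole effect passes through $\pi$.

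### 3.3 An estimand that is valid whenever validity is possible

Let $\tilde X$ be drawn from a user-specified distribution $r(\cdot\mid W)$, independently of the errors and the instrument given $W$. One choice is the distribution of $X(0)$ among compliers.

For each vertex $v\ne Y$, list the districts that contain a child of $v$ but do not contain $v$, as $D_1(v),\dots,D_{k_v}(v)$. Attach a *switch* $s_{v,i}\in\{0,1\}$ to each.

- If $s_{v,i}=1$, the children of $v$ in $D_i(v)$ read the value that $v$ actually takes.
- If $s_{v,i}=0$, they read the draw for $v$ instead.
- Children in the same district as $v$ always read the actual value.

For $v=Z$, the actual value is 1 and the draw is 0. Let $Y_s$ be the outcome under the switch setting $s$.

For a function of $s$, let $\mathrm{On}_i$ and $\mathrm{Off}_i$ set $s_{v,i}$ to 1 and 0. Define
$$T_{v,i}=\mathrm{Off}_1\cdots\mathrm{Off}_{i-1}\,(\mathrm{On}_i-\mathrm{Off}_i)\,\mathrm{On}_{i+1}\cdots\mathrm{On}_{k_v},\qquad T_{v,0}=\mathrm{Off}_1\cdots\mathrm{Off}_{k_v},$$
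where $1\le i\le k_v$. A *routing* $c$ chooses $c_v\in\{0,\dots,k_v\}$ for each $v\neq Y$, with $c_Z\ne0$. Its unit-level contrast is
$$\tau_c=\Big(\prod_{v\ne Y}T_{v,c_v}\Big)Y_s .$$

The routing also defines a subgraph $G_c$. If $c_v\neq0$, keep the edges from $v$ into $D_{c_v}(v)$. If $c_v=0$, keep the edges from $v$ into its own district. Let $\mathcal C_\pi$ be the set of routings for which $G_c$ contains a path in $\pi$. Our causal quantity is
$$\psi_\pi=\sum_{c\in\mathcal C_\pi}E(\tau_c\mid\text{complier}).\tag{1}$$

The corresponding statistical parameter is built from three formulas. First, the distribution of $X(z)$ among compliers is
$$\nu(x\mid z,w)=\frac{2z-1}{\delta(w)}\{P(X=x,Z=z\mid A=1,w)-P(X=x,Z=z\mid A=0,w)\},\tag{2}$$
where $\delta(w)=P(Z=1\mid A=1,w)-P(Z=1\mid A=0,w)$. Second, for a district $D$ and values $u$ of its parents outside $D$, put
$$Q_D(x_D\mid u,w)=\prod_{X_j\in D}\nu(x_j\mid x_1,\dots,x_{j-1},z,w),\tag{3}$$
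evaluated at any $(z,x)$ that agrees with $x_D$ and $u$. Third, let $u_D(s,x,\tilde x)$ be the outside values read by $D$ under $s$, and put
$$\theta(s,w)=\sum_{\tilde x}r(\tilde x\mid w)\sum_x x_d\prod_DQ_D\{x_D\mid u_D(s,x,\tilde x),w\}.\tag{4}$$
Then
$$\Psi_\pi(P)=\frac{1}{E\,\delta(W)}\,E\Big[\delta(W)\sum_{c\in\mathcal C_\pi}\Big(\prod_{v\ne Y}T_{v,c_v}\Big)\theta(s,W)\Big].\tag{5}$$

**Theorem 3.** *Suppose no separating fork is confounded. Under Assumptions 1–4, $\psi_\pi=\Psi_\pi(P)$, and $(\Psi_\pi)$ is a link-valid decomposition. In addition:*

*(i) Suppose every separating fork opens at $Z$. If the districts $D_i(Z)$ are listed class by class, then the $\Psi_\pi$ are natural path-specific effects, and the decomposition is sharp-valid.*

*(ii) If the structural equations are linear with constant coefficients, then $\psi_\pi$ is the sum, over paths in $\pi$, of the products of their edge coefficients.*

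*(iii) Under 4′ in place of 4, the $\Psi_\pi$ still sum to $\psi$. Also, $\Psi_\pi=0$ whenever each path in $\pi$ has an edge that is inert for all compliers.*

## 4 Estimators

The parameter (5) is smooth, so a standard one-step estimator applies. Take $r$ as fixed. Let $q(w)$ be the vector of probabilities $q(z,x\mid a,w)=P(Z=z,X=x\mid A=a,w)$, and let $g(a\mid w)=P(A=a\mid w)$. The numerator of (5) is $E\,\phi_\pi\{q(W),W\}$, where $\phi_\pi$ is a known rational function of $q$.

Given estimates $\hat q$ and $\hat g$ from a separate sample, we estimate the numerator by the sample mean of
$$\phi_\pi(\hat q,W)+\sum_{a,z,x}\frac{\partial\phi_\pi(\hat q,W)}{\partial q(z,x\mid a)}\,\frac{1\{A=a\}}{\hat g(a\mid W)}\,\big[1\{Z=z,X=x\}-\hat q(z,x\mid a,W)\big].$$
The denominator is estimated in the same way, with $\delta$ in place of $\phi_\pi$.

Suppose that $g$, the complier probabilities $\delta\nu$, and their estimates are bounded away from zero. Taylor's theorem then bounds the bias by a constant times
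$$\|\hat q-q\|^2+\|\hat q-q\|\,\|\hat g-g\|,$$
where the norms are in $L_2(P)$. If both errors are $o_P(n^{-1/4})$, the ratio is asymptotically linear by the usual sample-splitting argument. We make no efficiency claim.

## 5 Illustrations

### 5.1 One instrument and one mediator

In the setting of Rudolph, Sofrygin and van der Laan, the paths are $Z\to Y$ and $Z\to M\to Y$. They form one fork, with branch vertices $M$ and $Y$.

If $M$ and $Y$ are in different districts, (5) is the mediation formula applied to the complier distribution, as in Yamamoto (2013). If they are in the same district, Theorem 1(a) shows that there is no valid decomposition under any definition.

The second case does not require a common cause of $M$ and $Y$. It is enough that one unmeasured trait affects voucher use and parental employment, while an independent trait affects voucher use and the adolescent's behavior.

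### 5.2 An intermediate confounder

Let $Z$ be randomized, and let $G$ be the complete graph on $Z,L,M,Y$, with no bidirected edges. We suppress $W$. Write $\mu(z,l,m)=E(Y\mid z,l,m)$ and $\bar\mu(m)=\sum_l r(l)\mu(0,l,m)$. Listing the children of each vertex in reverse order, (5) reduces to
$$\begin{aligned}
\Psi_{ZY}&=\sum_{l,m}\{\mu(1,l,m)-\mu(0,l,m)\}\,p(m\mid1,l)\,p(l\mid1),\\
\Psi_{ZMY}&=\sum_{l,m}\mu(0,l,m)\,\{p(m\mid1,l)-p(m\mid0,l)\}\,p(l\mid1),\\
\Psi_{ZLY}&=\sum_{l,m}\{\mu(0,l,m)-\bar\mu(m)\}\,p(m\mid0,l)\,\{p(l\mid1)-p(l\mid0)\},\\
\Psi_{ZLMY}&=\sum_{l,m}\bar\mu(m)\,p(m\mid0,l)\,\{p(l\mid1)-p(l\mid0)\}.
\end{aligned}$$
These four terms add up to the average treatment effect. Each is zero when any edge on its path is absent.

They are not sharp-valid. In this graph, binary variables already rule out a sharp-valid split into direct and indirect effects, as the following variant of Miles's counterexample shows. Let $R$ be a fair coin, let $\varepsilon_M,\varepsilon_Y$ be Bernoulli(0.05), all independent, and let $\oplus$ denote addition modulo 2. Set
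$$M=Z\oplus L\oplus\varepsilon_M,\qquad Y=L\oplus M\oplus\varepsilon_Y.$$
Model I has $L=R$, and Model II has $L=Z\oplus R$. In both, $L$ is a fair coin whatever the value of $Z$, so no experiment distinguishes them.

| | Model I | Model II |
|---|---|---|
| Total effect | 0.81 | 0.81 |
| Natural indirect effect | 0.81 | 0 |
| Natural direct effect | 0 | 0.81 |
| Interventional direct and indirect effects | 0 | 0 |

In Model I, the exposure does not affect $L$, and the ordinary mediation formula applies. In Model II, $M(1)=M(0)$ for every unit. So any measure that agrees with the mediation formula when $L$ is unaffected by the exposure must violate the sharp null criterion.

## 6 Conclusion

We have determined when a total effect can be divided among pathways by identified quantities that vanish on inactive pathways. Under the sharp null, natural effects already cover every graph that can be covered, and cross-world independence cannot be weakened to its single-world version. Under the link null, intermediate confounding is no obstacle. The only obstacle is a confounded fork, and (5) works whenever there is none.

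The results have limitations. The impossibility statements concern a whole model, and a particular data set may exclude one of the competing explanations. Further restrictions can also restore identification; an example is monotonicity of a binary intermediate confounder (Tchetgen Tchetgen and VanderWeele, 2014). We have treated finite state spaces, and we have not determined the smallest ones for which Theorem 1(b) holds.

Finally, (5) depends on $r$ and on the order in which districts are listed. Averaging over these choices preserves link-validity, but we do not claim that a valid decomposition is unique.

## Appendix A. Identification proof

**Lemma 1.** *Let $\gamma,\gamma'\in\Gamma$ lie in different classes. Then some separating fork uses only edges of $\gamma$ and $\gamma'$. If it opens at $Z$, its branch vertices are the second vertices of $\gamma$ and $\gamma'$.*

*Proof.* The common vertices of $\gamma$ and $\gamma'$ occur in the same order on both paths, because $G$ is acyclic. They cut each path into stretches. Replace the stretches of $\gamma$ by those of $\gamma'$, one at a time. At some step the class changes. The paths just before and just after that step form the required fork. $\square$

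**Lemma 2.** *Fix a unit, the draws, and a routing $c$. If $G_c$ has no path from $Z$ to $Y$ consisting of non-inert edges, then $\tau_c=0$.*

*Proof.* Call an edge *live* if it belongs to $G_c$ and is not inert. Let $S$ consist of $Z$ and the vertices reachable from it along live edges. By hypothesis, $Y\notin S$.

Let $v$ be the last vertex of $S$ with $c_v\ne0$. It exists because $c_Z\neq0$. Let $S'$ be the set of vertices other than $v$ that are reachable from $v$ along live edges. Every $i\in S'$ lies in $S$ and comes after $v$, so $c_i=0$. Hence all switches of such an $i$ are off in every term of $\tau_c$.

Take any such term and toggle the switch $s_{v,c_v}$. We show, by induction in causal order, that no vertex outside $S'$ changes value. Let $j\notin S'$, and consider a non-inert edge $i\to j$.

- This edge is not controlled by the toggled switch. Otherwise it would be a live edge out of $v$, and $j$ would lie in $S'$.
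- If $i\notin S'$, the value of $i$ is unchanged by induction, so $j$ reads the same input.
- If $i\in S'$, then $j$ is not in the district of $i$, since otherwise the edge would be live and $j$ would lie in $S'$. So $j$ reads the draw for $i$, which is unchanged.

Thus $j$ is unchanged. In particular $Y$ is unchanged, and the factor $\mathrm{On}-\mathrm{Off}$ in $T_{v,c_v}$ gives $\tau_c=0$. $\square$

### Proof of Theorem 3

*The terms add up.* By telescoping, $\sum_{i=0}^{k_v}T_{v,i}$ turns on all switches of $v$. With every switch on, $Y_s=Y(1)$. With the switches of $Z$ off and all others on, $Y_s=Y(0)$. Summing over routings, which exclude $c_Z=0$, gives
$$\sum_c\tau_c=Y(1)-Y(0).$$

In $G_c$, all children of a given vertex lie in one district. Every fork within $G_c$ is therefore confounded, and so by hypothesis it is not separating. By Lemma 1, all paths from $Z$ to $Y$ in $G_c$ lie in one class. Hence the sets $\mathcal C_\pi$ are disjoint. A routing in none of them has $\tau_c=0$, by Lemma 2. It follows that $\sum_\pi\psi_\pi=\psi$.

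*Link-validity.* Let $c\in\mathcal C_\pi$. All paths from $Z$ to $Y$ in $G_c$ lie in $\pi$. Under the link null for $\pi$, Lemma 2 gives $\tau_c=0$ for almost every complier. Hence $\psi_\pi=0$.

*Identification.* By Assumption 1,
$$P(X=x,Z=z\mid A=a,w)=P\{X(z)=x,\ Z(a)=z\mid w\}.$$
By Assumption 2, $(2z-1)[1\{Z(1)=z\}-1\{Z(0)=z\}]$ is the complier indicator. This proves (2), which is due to Imbens and Rubin (1997).

From now on, condition on $W=w$ and on being a complier. Complier status depends only on $W$ and $U_Z$. By Assumption 4 and the definition of districts, errors in different districts therefore remain independent.

Let $F_j(z,x)$ be the event that $f_j$, evaluated at the parent values specified by $(z,x)$, equals $x_j$. Put
$$R_{D,j}(z,x)=P\Big\{\bigcap_{i\le j,\ X_i\in D}F_i(z,x)\Big\}.$$
Solving the structural equations in order and using independence gives
$$\nu(x_1,\dots,x_j\mid z,w)=\prod_DR_{D,j}(z,x).$$
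These probabilities are positive by Assumption 3. So, for $X_j\in D$,
$$\nu(x_j\mid x_1,\dots,x_{j-1},z,w)=R_{D,j}/R_{D,j-1}.$$
The product in (3) telescopes to $R_{D,d}$, which depends only on $x_D$ and the outside parents of $D$.

Now fix $s$ and $\tilde X=\tilde x$. The switched system takes the value $x$ exactly when every $f_j$, applied to the inputs it reads, equals $x_j$. Within a district $D$, internal parents are read at $x_D$. Each outside parent is read at a single value, common to all its children in $D$. The probability of this event is therefore $\prod_DQ_D\{x_D\mid u_D(s,x,\tilde x),w\}$.

Thus $\theta(s,w)=E(Y_s\mid w,\text{complier})$. Applying the linear operators $T_{v,c_v}$ and averaging over $W$ among compliers gives $\psi_\pi=\Psi_\pi(P)$.

*Part (i).* By Lemma 1, all paths whose second vertex lies in $D_i(Z)$ belong to one class. So the class of a routing depends only on $c_Z$. Routings with no path contribute zero and may be included freely.

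Summing over $c_v$ for all $v\ne Z$ turns on all switches of those vertices. Summing $T_{Z,i}$ over the consecutive districts of class $\pi$ then telescopes:
$$\sum_{c\in\mathcal C_\pi}\tau_c=Y[b]-Y[b'].$$
Here $b$ is 0 on earlier classes and 1 on $\pi$ and later classes, and $b'$ differs from $b$ only in having $b'_\pi=0$. This is a natural path-specific contrast, and it vanishes under the sharp null for $\pi$.

*Part (ii).* Let $\beta_\gamma$ be the product of the coefficients along $\gamma$. In a linear model,
$$Y_s=\sum_{\gamma\in\Gamma}\beta_\gamma\prod_{\text{switches used by }\gamma}s_{v,i}\ +\ \text{terms free of the switches of }Z.$$
The second group of terms is annihilated by $T_{Z,c_Z}$. A path uses at most one switch at each vertex. Moreover,
$$T_{v,k}\,s_{v,i}=1\{k=i\},\qquad T_{v,k}\,1=1\{k=0\}.$$
So $\beta_\gamma$ contributes to exactly one $\tau_c$, and the corresponding $G_c$ contains $\gamma$.

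*Part (iii).* Given $W$, replace the joint distribution of the errors among compliers by the product of its district marginals. Under 4′, this leaves $\nu$ unchanged, and hence leaves $\psi$ and (5) unchanged. An edge that is inert for all compliers remains so. The arguments above used only independence across districts, so they apply to the new distribution. $\square$

## Appendix B. Impossibility proof

We first construct the models of Theorem 2 with binary variables, except for one four-valued variable in B.2. Larger state spaces are handled in B.4.

Throughout, $W$ plays no role and $A$ is an independent fair coin. The bits $\varepsilon_j$ are independent Bernoulli($\eta$), with $0<\eta<1/2$. A vertex *relays* a bit $t$ if it equals $t\oplus\varepsilon_j$. We fix a separating fork $\gamma\in\pi$, $\gamma'\in\pi'$, which opens at $B$ and closes at $C$.

### B.1 A confounded fork

Let $L$ and $L'$ be the branch vertices on $\gamma$ and $\gamma'$. Assign one child $\mathrm{ch}(v)$ to each vertex $v\neq Y$, as follows.

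- A vertex on $\gamma\cup\gamma'$ other than $B$ gets its successor on those paths.
- A vertex off both paths gets any child.
- In the first model $\mathrm{ch}(B)=L$, and in the second $\mathrm{ch}(B)=L'$.

In each model, these edges form a tree directed toward $Y$. The tree's only path from $Z$ to $Y$ is $\gamma$ in the first model and $\gamma'$ in the second.

Choose a simple bidirected path from $L$ to $L'$. Put an independent fair bit $H_e$ on each of its edges $e$. Define
$$N_j=\varepsilon_j\oplus\bigoplus_{e\ni X_j}H_e,\qquad N_Z=\bigoplus_{e\ni Z}H_e,$$
where an empty sum is zero. The structural equations are
$$Z=A\cdot1\{N_Z=0\},\qquad X_j=N_j\oplus\bigoplus_{v:\ \mathrm{ch}(v)=X_j}v.$$
The compliers are the units with $N_Z=0$, and Assumptions 1–4 hold. All edges outside the tree are inert. So the link null, and hence the sharp null, holds for all classes except $\pi$ in the first model and all classes except $\pi'$ in the second.

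Consider an experiment that fixes $Z=z$ and any subset of the $X_j$. The event $X=x$ prescribes the value of $N_j$ for each vertex that was not fixed. Passing from the first model to the second adds the value of $B$, as specified by $(z,x)$, to the prescribed values at $L$ and $L'$.

Flipping every $H_e$ preserves their joint distribution. It flips $N_L$ and $N_{L'}$ and no other $N_v$, including $N_Z$. Hence $(N_Z,X)$ has the same distribution in both models, in every such experiment. Since $Z$ is a function of $N_Z$ and the independent coin $A$, the models also agree when $Z$ is not fixed.

Each $N_j$ reaches $Y$ exactly once along the tree, so
$$Y(z)=z\oplus\bigoplus_jN_j=z\oplus N_Z\oplus\bigoplus_j\varepsilon_j.$$
Therefore $\psi=(1-2\eta)^d$ in both models.

### B.2 A fork that opens after the exposure

Let $B\neq Z$, and set $Z=A$. Variables off the two paths are independent fair coins. The vertices on the common part of the paths strictly between $Z$ and $B$ relay their predecessors.

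Let $t$ be the bit that $B$ receives, and let $R$ be a private fair coin. Set
$$B=(R\oplus t\oplus\varepsilon_B,\ R)\quad\text{in the first model},\qquad B=(R,\ R\oplus t\oplus\varepsilon_B)\quad\text{in the second}.$$
The branch of $\gamma$ reads the first coordinate, and the branch of $\gamma'$ reads the second. Interior vertices of each branch relay their bit. The vertex $C$ relays the sum modulo 2 of the two bits it receives, and later vertices relay their predecessors.

Given $t$ and $\varepsilon_B$, in both models $B$ is uniform on the two pairs with sum $t\oplus\varepsilon_B$. All other equations are the same, and the errors are independent. So the models agree in every experiment, and Assumptions 1–4 hold.

Let $\varepsilon$ be the sum modulo 2 of the $k$ noise bits on $\gamma\cup\gamma'$. The coin $R$ cancels at $C$, which gives
$$Y[b]=b_\pi\oplus\varepsilon\quad\text{in the first model},\qquad Y[b]=b_{\pi'}\oplus\varepsilon\quad\text{in the second}.$$
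The required sharp nulls hold, and $\psi=(1-2\eta)^k$.

### B.3 Any fork, in the single-world model

Set $Z=A$, and let variables off the two paths be independent fair coins. The common initial part of the paths relays $Z$ as far as $B$.

We use four bits $J_0,J_1,J'_0,J'_1$. When $B$ has value $t$, the first interior vertex of the $\gamma$ branch equals $J_t$, and later interior vertices relay it. If the branch has no interior vertex, $C$ computes $J_t$ itself. The bit delivered to $C$ is $V_t=J_t\oplus e$, where $e$ is the sum of the relay noise on that branch. Define $V'_t=J'_t\oplus e'$ in the same way on the other branch. The vertex $C$ relays the product of the two delivered bits, and later vertices relay their predecessors.

We require the following, separately for each $t$:

$(*)$ $J_t$ and $J'_t$ are independent Bernoulli($p_t$), independent of all the $\varepsilon_j$, where $p_0=1/2$ and $p_1=3/5$.

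For each fixed $(z,x)$, the structural functions then depend on disjoint sets of independent variables. So Assumptions 1–3 and 4′ hold, and $(*)$ determines the distribution in every experiment. The delivered product has mean $1/4$ when $t=0$ and mean greater than $1/4$ when $t=1$. Hence $\psi>0$.

It remains to couple $t=0$ with $t=1$. Condition on all the $\varepsilon_j$. By $(*)$, $(V_0,V'_0)$ must be uniform on four cells. The pair $(V_1,V'_1)$ must have masses $0.16,0.24,0.24,0.36$ in some order. These two distributions are at total variation distance $0.11$.

For the first model, arrange the cells in the line
$$(1,0)\ -\ (0,0)\ -\ (0,1)\ -\ (1,1).$$
The net mass that must cross each gap is at most $0.11$. Each cell starts with mass $0.25$ and borders at most two gaps. So there is a coupling in which every unit either stays in its cell or moves to an adjacent one. Using this coupling, define $J_t=V_t\oplus e$ and $J'_t=V'_t\oplus e'$. Then $(*)$ holds.

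Under this coupling, $V'_0\ne V'_1$ only when $V_0=V_1=0$. Hence $V_tV'_{t'}$ does not depend on $t'$, and $Y[b]$ depends on $b$ only through $b_\pi$.

For the second model, exchange the roles of the two coordinates in the line. Then $Y[b]$ depends on $b$ only through $b_{\pi'}$.

### B.4 Completing the proofs

For a larger state space, partition it into two nonempty blocks, or four blocks for the vertex $B$ in B.2. Let the construction above select the block, and let independent private noise select a uniform value within it. Children read only the block. For $Y$, let the block labelled 1 consist of its largest value. This preserves positivity, the null hypotheses, the agreement between the models, and $\psi>0$.

If the condition in Theorem 1(a) fails, B.1 applies. If the condition in (b) fails, B.1 or B.2 applies. If $\Pi$ has more than one class, Lemma 1 supplies a separating fork, and B.3 applies. Letting $\eta\to0$ in B.1 and B.2 gives the last claim of Theorem 2. $\square$

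A valid decomposition would have $\Psi_\pi(P)=\psi>0$ in the first model and $\Psi_\pi(P)=0$ in the second. The two models have the same $P$, so this is impossible. This proves necessity in all three parts of Theorem 1. Sufficiency in (a) and (b) follows from Theorem 3. In (c), a single class admits the decomposition $\Psi_\Gamma=\psi$, which is identified by (2). $\square$
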